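\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\abar{\bar a}\def\bbar{\bar b}\def\cbar{\bar c}\def\dbar{\bar d}
\def\ebar{\bar e}\def\hbar{\bar h}\def\pbar{\bar p}\def\ubar{\bar u}
\def\vbar{\bar v}\def\wbar{\bar w}\def\xbar{\bar x}\def\ybar{\bar y}
\def\zbar{\bar z}
\def\phi{\varphi}
\def\C{{\mathfrak C}}\def\MA{{\mathcal{MA}}}\def\B{{\mathcal B}}
\def\U{{\mathcal U}}\def\V{{\mathcal V}}
\def\acl{{\rm acl}}\def\tp{{\rm tp}}
\def\fs{\mathrel{\downarrow}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}\ }

\title{Mutually algebraic structures and their countable substructures}
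\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laskowski proved that a theory is mutually algebraic if and only if no expansion of any of its models by a unary predicate has the finite cover property. We show that a single, arbitrary model suffices, and that only elimination of $\exists^\infty$ need be tested. In a relational language it is enough to test countable substructures and quantifier-free formulas, and in a finite relational language there are finitely many forbidden substructures. We also characterize monadic stability and monadic NIP by the countable substructures of any one model. The obstructions are uniformly definable chains of finite sets and uniformly definable boolean algebras of finite sets, respectively.
\end{abstract}

\section{Introduction}

We have two aims. The first is to strengthen Theorem~3.3 of \cite{L}, by which a theory $T$ is mutually algebraic exactly when $(M,A)$ has the non-finite cover property (nfcp) for every $M\models T$ and every $A\subseteq M$. The proof finds the offending predicate in a saturated model, so it does not tell us whether a given structure $M$ carries one. We prove in Theorem~\ref{main} that an arbitrary structure $M$ is mutually algebraic if and only if $(M,A)$ eliminates $\exists^\infty$ for every countable $A\subseteq M$. Elimination of $\exists^\infty$ is much weaker than nfcp, as it does not even imply stability. In a relational language one can also discard everything outside $A$: if $M$ is not mutually algebraic, then a quantifier-free formula defines arbitrarily large finite sets in some countable substructure of $M$. For finite relational languages this leads to a finite list of forbidden substructures (Corollary~\ref{basis}).

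The second aim is to do the same for monadic stability and monadic NIP, which go back to Baldwin and Shelah \cite{BS}. By Theorems~\ref{nip} and~\ref{stable}, every expansion $(M,A)$ of a given $M$ is stable (NIP) if and only if $Th(M)$ is monadically stable (monadically NIP). Here too, substructures and very weak hypotheses suffice. For a relational structure $M$, the three results say that $Th(M)$ fails to be
\begin{itemize}
\item mutually algebraic if and only if some countable substructure of $M$ uniformly defines arbitrarily large finite sets;
\item monadically stable if and only if some countable substructure of $M$ uniformly defines arbitrarily long chains of finite sets;
\item monadically NIP if and only if some countable substructure of $M$ uniformly defines arbitrarily large boolean algebras of finite sets.
\end{itemize}

The closest earlier work is by Braunfeld and Laskowski. In \cite{BLworst} they define a standard witness to the failure of each property in an expansion of a sufficiently saturated model by several predicates. Corollary~3.4 there finds finite configurations in an arbitrary model, but does not control how different configurations interact. In \cite{BLex} they prove that stability and NIP agree with their monadic versions for hereditary classes. Applied to $M$, this gives the order property or the independence property in a substructure of an elementary extension of $M$. We find the substructure inside $M$ itself, obtain the stronger configurations listed above, and cover nfcp as well. That the passage from one model to its theory is not immediate is remarked on in \cite[\S1.4.3]{MPT}. We also use ideas from \cite{LT}, \cite{BLchar} and \cite{BLex}, which are credited where they occur.

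\section{Narrow formulas and fans}

Unless stated otherwise, $L$ is a relational language of any cardinality, $M$ is an infinite $L$-structure, and $\C\succeq M$ is a monster model. (For finite $M$, all the conditions in our three theorems hold trivially.) Non-empty subsets of $M$ are regarded as substructures, and a structure is said to have a property when its theory does. Tuples are {\em disjoint\/} if they have no common entry, and $n=\{0,\dots,n-1\}$.

\begin{Definition}
An $L(M)$-formula $\phi(\zbar)$ is {\em mutually algebraic\/} if there is a finite bound, independent of $a\in M$, on the number of its solutions having $a$ as an entry. We write $\MA^*(M)$ for the set of $L(M)$-formulas equivalent in $M$ to boolean combinations of mutually algebraic ones. The structure $M$ is {\em mutually algebraic\/} if $\MA^*(M)$ contains every $L(M)$-formula.
\end{Definition}

We use Proposition~2.7, Lemma~2.10 and Theorem~3.3 of \cite{L} in the following form.

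\begin{Fact}\label{old}
\begin{enumerate}
\item $\MA^*(M)$ is closed under quantification. Hence $M$ is mutually algebraic provided $R(\zbar)\in\MA^*(M)$ for every $R\in L$.
\item If $M$ is mutually algebraic, then $(M,A)$ has nfcp for all $A\subseteq M$.
\end{enumerate}
\end{Fact}

\begin{Definition}
Let $\phi(\xbar;\ybar)$ be a partitioned $L(M)$-formula, and let $D(\bbar,\bbar')$ be the symmetric difference of the sets defined by $\phi(\xbar,\bbar)$ and $\phi(\xbar,\bbar')$. Call $\bbar,\bbar'$ {\em $K$-close\/} if some set of at most $K$ elements meets every tuple in $D(\bbar,\bbar')$. We say $\phi$ is {\em narrow\/} if, for some $K$, the set $M^{\lg(\ybar)}$ can be divided into finitely many classes, each consisting of pairwise $K$-close tuples.

A {\em fan\/} for $\phi$ consists of tuples $\bbar_n$ and $\abar_{n,i}$ from $M$, for $i\le n<\omega$, such that for each $n$ the tuples $\abar_{n,0},\dots,\abar_{n,n}$ are pairwise disjoint and
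$$M\models\phi(\abar_{n,i},\bbar_n)\wedge\bigwedge_{l<n}\neg\phi(\abar_{n,i},\bbar_l)\qquad\hbox{for all $i\le n$.}$$
A {\em literal of $R$\/} is $R(\zbar)$ or $\neg R(\zbar)$, together with a partition of $\zbar$ into two non-empty parts $\xbar,\ybar$.
\end{Definition}

Closeness satisfies the triangle inequality. So $\phi$ is narrow if and only if there are $K$ and finitely many {\em centers\/} such that every tuple is $K$-close to a center.

\begin{Lemma}\label{fan}
If a literal $\phi(\xbar;\ybar)$ is not narrow, then $\phi$ or $\neg\phi$ has a fan.
\end{Lemma}

\begin{proof}
The union of a maximal disjoint subfamily of $D(\bbar,\bbar')$ meets all of its members. Thus we can recursively choose $\bbar_n$ so that, for each $m<n$, $D(\bbar_m,\bbar_n)$ contains $n2^{n+1}$ pairwise disjoint tuples. Let $X_{m,n}$ consist of $n$ of these having the same $\phi$-type over $\bbar_0,\dots,\bbar_n$. By Ramsey's theorem, after possibly negating $\phi$, there is an infinite set $H=\{h_0<h_1<\cdots\}$ such that $\phi(\xbar,\bbar_l)$ fails on $X_{m,n}$ whenever $l<m<n$ are in $H$. One of $\phi(\xbar,\bbar_m)$, $\phi(\xbar,\bbar_n)$ holds throughout $X_{m,n}$. For the $k$th stage of the fan, take $(m,n)=(h_{2k},h_{2k+1})$ and use that parameter together with $k+1$ members of $X_{m,n}$.
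\end{proof}

The next Proposition is a variant of the criterion of uniformly bounded arrays due to Laskowski and Terry \cite{LT}, and Claim~1 adapts their definability argument. We give a direct proof of the form we need.

\begin{Proposition}\label{criterion}
If every literal of $R$ is narrow, then $R(\zbar)\in\MA^*(M)$.
\end{Proposition}

\begin{proof}
Let $\B$ consist of the boolean combinations of formulas obtained from $R(\zbar)$ by substituting elements of $M$ for some of the variables. Narrowness is trivial when $\xbar$ or $\ybar$ is empty. It is preserved by substituting for variables in $\ybar$, by adding dummy variables, and by boolean combinations (refine the classes and add the constants). So every formula in $\B$ is narrow under every partition.

We show by induction on $\lg(\wbar)$ that each $\psi(\wbar)\in\B$ lies in $\MA^*(M)$. This is clear for $\lg(\wbar)\le1$. Let $\pi$ be a partition of $\wbar$ into non-empty parts $\xbar,\ybar$. Call a tuple $\abar\bbar$ from $\C\setminus M$, partitioned accordingly, {\em $\pi$-free\/} if $\abar\cap\acl(M\bbar)=\emptyset$. We use the standard fact that a set disjoint from $\acl(B)$ has a conjugate over $B$ that avoids any given small set.

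\claim1 {\em There is a boolean combination $\psi_\pi$ of formulas $\psi(\xbar,\bbar)$ and $\psi(\abar,\ybar)$, with $\abar,\bbar$ from $M$, that agrees with $\psi$ on all $\pi$-free tuples.}

\smallskip
Choose $K$ and centers $\bbar_1,\dots,\bbar_t$ with $t$ least possible. For $s\ne s'$, minimality implies that $D(\bbar_s,\bbar_{s'})$ contains $2K+1$ pairwise disjoint tuples. Collect these, for all $s\neq s'$, into a finite set $X$. Let $\eta_s(\ybar)$ say that $X\cap D(\ybar,\bbar_s)$ does not contain $K+1$ pairwise disjoint tuples, and put
$$\psi_\pi:=\bigvee_s\bigl(\eta_s(\ybar)\wedge\psi(\xbar,\bbar_s)\bigr).$$
Let $\abar\bbar$ be $\pi$-free. By elementarity, $\bbar$ is $K$-close in $\C$ to some $\bbar_s$. Then $\eta_s(\bbar)$ holds. For $s'\ne s$, at least $K+1$ of the tuples chosen for $s,s'$ lie in $D(\bbar,\bbar_{s'})$, so $\eta_{s'}(\bbar)$ fails. Finally, $\abar$ has infinitely many pairwise disjoint conjugates over $M\bbar$, so $\abar\notin D(\bbar,\bbar_s)$. This proves Claim~1.

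\claim2 {\em If $\psi$ fails on all $\pi$-free tuples, then so does $\psi_{\pi'}$, for any partition $\pi'$ of $\wbar$ into non-empty parts $\xbar',\ybar'$.}

\smallskip
Let $\ubar=\abar\bbar$ be $\pi$-free. Take conjugates $\ubar_\alpha=\abar_\alpha\bbar$ of $\ubar$ over $M\bbar$, for $\alpha<(|M|+|L|)^+$, with the $\abar_\alpha$ pairwise disjoint. Let $E$ be the set of all their entries, and choose an automorphism $\sigma$ over $M$ with $\sigma(E)\cap\acl(ME)=\emptyset$. Obtain $\vbar_\alpha$ from $\ubar_\alpha$ by applying $\sigma$ to the $\xbar'$-coordinates only. Then $\vbar_\alpha$ is $\pi'$-free, and its $\xbar'$-part and $\ybar'$-part have the same types over $M$ as those of $\ubar$. Hence $\psi_{\pi'}(\ubar)$, $\psi_{\pi'}(\vbar_\alpha)$ and $\psi(\vbar_\alpha)$ have the same truth value. The tuples $\vbar_\alpha$ share their $\ybar$-part and have pairwise disjoint $\xbar$-parts, so by cardinality one of them is $\pi$-free. This proves Claim~2.

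\medskip
List the partitions as $\pi_0,\dots,\pi_{q-1}$. Put $\psi^0=\psi$ and $\psi^{l+1}=\psi^l\oplus(\psi^l)_{\pi_l}$, where $\oplus$ is exclusive disjunction. Each $\psi^l$ is in $\B$, and each $(\psi^l)_{\pi_l}$ is in $\MA^*(M)$ by the inductive hypothesis. So it suffices to treat $\psi^*:=\psi^q$. By the Claims, no solution of $\psi^*$ is $\pi$-free for any $\pi$.

Suppose that $\ubar$ from $\C\setminus M$ satisfies $\psi^*$, and let $u\in\ubar$. Then $\ubar\subseteq\acl(Mu)$, since otherwise $\ubar$ would be free for the partition whose $\ybar$-part consists of the coordinates in $\acl(Mu)$. As this holds for each $u\in\ubar$, the type $\tp(\ubar/M)$ contains a mutually algebraic formula in the variables $\wbar$. By compactness there is a finite $F\subseteq M$ such that $\psi^*(\wbar)\wedge\wbar\cap F=\emptyset$ implies a finite disjunction of such formulas, and so is itself mutually algebraic. The remaining solutions of $\psi^*$ have some coordinate equal to an element of $F$. They are described by a formula in $\MA^*(M)$, by the inductive hypothesis.
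\end{proof}

\section{Canonical systems}

Without saturation, a configuration may occur in $M$ only in finite pieces. In this section we arrange for such pieces to interact uniformly.

\begin{Definition}
A {\em system\/} in $M$ consists of finite {\em blocks\/} $I_n\times J_n$ for $n<\omega$, regarded as disjoint, and a tuple $\ebar_\gamma\in M^d$ for each {\em cell\/} $\gamma$ of each block. Here $d$ is fixed, the sets $I_n$ of {\em rows\/} and $J_n$ of {\em columns\/} are linearly ordered, and $|I_n|,|J_n|\to\infty$. The tuples $\ebar_\gamma$ may overlap. A {\em subsystem\/} is a system obtained by deleting blocks, rows and columns, and renumbering.

The pair $(\gamma,l)$ is an {\em address\/} of the $l$th entry of $\ebar_\gamma$. The {\em pattern\/} of a finite sequence of addresses records each $l$, the relative order of the blocks, and, for addresses in a common block, the relative order of their rows and of their columns (including equalities). Let $\Sigma$ be a finite set of relations on $M$, not necessarily definable. A system is {\em $\Sigma$-canonical\/} if the truth of each relation in $\Sigma\cup\{=\}$ at a tuple is determined by the pattern of any sequence of addresses of the tuple.
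\end{Definition}

There are finitely many patterns of each length. The following Lemma is an instance of the Ramsey theory in \cite{DMT}, but it has a short direct proof.

\begin{Lemma}\label{ramsey}
For finite $\Sigma$, every system has a $\Sigma$-canonical subsystem. The dimensions of its blocks can be prescribed, provided they tend to infinity.
\end{Lemma}

\begin{proof}
A sequence of addresses with a given pattern is determined by the subgrids it spans in the blocks it meets. So fix the dimensions of subgrids $g_1,\dots,g_s$, and color with finitely many colors all such sequences of subgrids lying in strictly increasing blocks. It suffices to find a subsystem on which the color is constant. For $s=1$, apply the finite product Ramsey theorem in each block, followed by the pigeonhole principle.

For $s>1$, choose blocks one at a time, keeping a subsystem of later blocks in reserve. When $t$ blocks have been chosen, use the case $s=1$ to shrink the reserve so that, for all $g_1,\dots,g_{s-1}$ in the chosen blocks, the color of $(g_1,\dots,g_{s-1},g)$ is the same for all $g$ in the reserve. Then choose a reserve block with more than $t$ rows and columns, and keep the later blocks in reserve. On the resulting subsystem the color does not depend on $g_s$, and we finish by induction. Further deletions give the prescribed dimensions.
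\end{proof}

The next counting argument is standard; compare Lemma~4.6 of \cite{BLchar}.

\begin{Lemma}\label{count}
Let $N=X\cup Y$ be a relational structure. Suppose that, for each $k$, the $k$-tuples from $Y$ realize at most $\lambda_{k,0}$ quantifier-free types over $X$. Then they realize at most $\lambda_{k,q}$ types of quantifier rank $q$ over $X$, where $\lambda_{k,q+1}=\lambda_{k,q}\cdot2^{\lambda_{k+1,q}}$.
\end{Lemma}

\begin{proof}
For tuples from $Y$, let $E_0$ be equality of quantifier-free types over $X$. Put $\bbar\,E_{q+1}\,\bbar'$ if $\bbar\,E_q\,\bbar'$ and the sets $\{\bbar c:c\in Y\}$ and $\{\bbar'c:c\in Y\}$ meet the same $E_q$-classes. Then $E_q$ has at most $\lambda_{k,q}$ classes of $k$-tuples. By induction, $E_q$-equivalent tuples satisfy the same formulas of rank $q$ over $X$: a witness in $X$ becomes a parameter, and a witness in $Y$ is matched by the definition.
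\end{proof}

\begin{Lemma}\label{modfinite}
Suppose $L$ is finite, $\Gamma$ is a set of cells of an $L$-canonical system, and $A=\bigcup_{\gamma\in\Gamma}\ebar_\gamma$. In the substructure $A$, the instances of any formula $\psi(x,\ybar)$ define only finitely many sets, up to finite symmetric difference.
\end{Lemma}

\begin{proof}
Let $Y_n$ be the finite set of elements of $A$ having an address in the first $n$ blocks. The quantifier-free type over $A\setminus Y_n$ of a tuple from $Y_n$ is determined by the pattern of such addresses. By Lemma~\ref{count} there is a finite $\nu$, independent of $n$, such that the instances of $\psi$ over $Y_n$ have at most $\nu$ traces on $A\setminus Y_n$. Any $\nu+1$ parameter tuples lie in a common $Y_n$, so two of them define sets that agree outside $Y_n$.
\end{proof}

\section{Characterizing mutually algebraic structures}

A structure $N$ {\em eliminates $\exists^\infty$\/} if, for each formula $\psi(x,\ybar)$, the finite sets of the form $\psi(N,\bbar)$ have bounded size. By taking projections, the same then holds with a tuple $\xbar$ in place of $x$. This property follows from nfcp, as one sees from the formula $\psi(x,\ybar)\wedge x\ne z$.

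\begin{Proposition}\label{finite}
Suppose some literal of $R$ has a fan in $M$. Then there are a countable $A\subseteq M$, a partition of the variables of $R$, and a formula
\begin{equation}\label{delta}
\delta(\xbar;\ybar,\ybar',\wbar):=R(\xbar,\ybar)\wedge\neg R(\xbar,\ybar')\wedge\bigwedge_{i,j}x_i\ne w_j
\end{equation}
whose instances define arbitrarily large finite sets in the substructure $A$.
\end{Proposition}

\begin{proof}
Among the literals of $R$ having a fan, choose $\phi(\xbar;\ybar)$ with $\lg(\xbar)$ least. By Lemma~\ref{fan}, $\phi(\xbar';\xbar''\ybar)$ is narrow for every division of $\xbar$ into non-empty parts $\xbar',\xbar''$. Choose classes witnessing this, with a common constant $K$, and let $\Sigma$ consist of $R$ and all of these classes.

View a fan for $\phi$ as a system with blocks $(n+1)\times(n+1)$, where the cell $(i,j)$ of block $n$ carries $\abar_{n,i}\bbar_n$. A subsystem with the same dimensions is again a fan, so by Lemma~\ref{ramsey} we may assume the system is $\Sigma$-canonical. Let $A$ be the set of all its entries, and $A_n$ the finite set of entries of the blocks $0,\dots,n$. Fix $n\ge1$ and put
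$$\delta_n(\xbar):=\phi(\xbar,\bbar_n)\wedge\neg\phi(\xbar,\bbar_0).$$

Suppose $\ubar$ from $A$ satisfies $\delta_n$ but is not contained in $A_n$. Let $\ubar'$ consist of its coordinates in $A_n$, and $\ubar''$ of the others. Choose addresses for $\ubar''$; they lie in blocks after the $n$th. Then $\ubar''\bbar_n$ and $\ubar''\bbar_0$ have addresses with the same pattern. As $\delta_n(\ubar)$ holds, $\ubar'$ cannot be empty.

Now, for each division of $\xbar$ into non-empty $\xbar',\xbar''$ and each pattern of length $\lg(\xbar'')$, fix one tuple $\vbar$ having addresses of that pattern in blocks after the $n$th. The number $\nu$ of these choices does not depend on $n$. By canonicity $\vbar\bbar_n$ and $\vbar\bbar_0$ lie in the same class, so some set of at most $K$ elements meets every solution of $\delta_n(\xbar',\vbar)$. Let $F_n$ be the union of these sets, so $|F_n|\le\nu K$. For $\ubar$ as above and the $\vbar$ with the pattern of $\ubar''$, canonicity gives $\delta_n(\ubar',\vbar)$. Hence $\ubar$ meets $F_n$.

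Choose a tuple $\cbar_n$ from $A$ of length $\nu K+1$ that includes all of $F_n\cap A$. Every solution of $\delta_n$ in $A$ that is disjoint from $\cbar_n$ lies in $A_n$, so there are finitely many such solutions. They include at least $n-\nu K$ of the pairwise disjoint tuples $\abar_{n,i}$. Whether $\phi$ is $R$ or $\neg R$, this set of solutions is defined by an instance of (\ref{delta}).
\end{proof}

\begin{Theorem}\label{main}
The following are equivalent for any relational structure $M$:
\begin{enumerate}
\item $M$ is mutually algebraic;
\item $(M,A)$ has nfcp for every $A\subseteq M$;
\item $(M,A)$ eliminates $\exists^\infty$ for every countable $A\subseteq M$;
\item Every countable substructure of $M$ eliminates $\exists^\infty$;
\item No formula of the form {\rm(\ref{delta})} defines arbitrarily large finite sets in a countable substructure of $M$;
\item No literal has a fan in $M$.
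\end{enumerate}
The first three conditions are equivalent for structures in any language.
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is Fact~\ref{old}(2). Both $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ follow from the remarks opening this section, and $(3)\Rightarrow(4)$ follows by relativizing quantifiers to $A$. The implication $(5)\Rightarrow(6)$ is Proposition~\ref{finite}. For $(6)\Rightarrow(1)$, every literal is narrow by Lemma~\ref{fan}, so Proposition~\ref{criterion} and Fact~\ref{old}(1) apply. For the last sentence, replace functions and constants by their graphs.
\end{proof}

Our first Corollary may be compared with the thirteen minimal hereditary classes of graphs with infinite distinguishing number found by Balogh, Bollob\'as and Weinreich \cite{BBW}.

\begin{Corollary}\label{basis}
For each finite relational $L$ there are finitely many countable $L$-structures $N_1,\dots,N_t$ such that an $L$-structure is mutually algebraic if and only if it embeds none of them.
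\end{Corollary}

\begin{proof}
Consider the $L$-structures consisting of the entries of a fan, for some literal, whose associated system is $L$-canonical. Such a structure is determined up to isomorphism by the literal and by the truth values of the relations in $L\cup\{=\}$ on finitely many patterns. So there are finitely many of them. By Lemma~\ref{ramsey}, a structure has a fan for some literal if and only if it embeds one of these.
\end{proof}

The second is the nfcp counterpart of Theorem~1.1 of \cite{BLex}.

\begin{Corollary}
Let $T$ be the common theory of a class $\mathcal H$ of relational structures closed under substructures. If every model of $T$ eliminates $\exists^\infty$, then every model of $T$ is mutually algebraic.
\end{Corollary}

\begin{proof}
Suppose $M\models T$ is not mutually algebraic, and take $R$, $A$, $A_n$ and $\delta$ as in the proof of Proposition~\ref{finite}. Any existential sentence true in $M$ holds in a member of $\mathcal H$. So each $(A_n,R)$ is isomorphic to the reduct of some $B_n\in\mathcal H$. As $\delta$ is quantifier-free, an instance with exactly $k$ solutions in $A$ has exactly $k$ solutions in almost every $A_n$. Thus a non-principal ultraproduct of the $B_n$ does not eliminate $\exists^\infty$.
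\end{proof}

\section{Monadically NIP and monadically stable structures}

A complete theory is {\em monadically NIP\/} ({\em monadically stable\/}) if all expansions of all of its models by any number of unary predicates are NIP (stable). When monadic NIP fails, we will find grids in $M$, delete some of their cells, and recover a boolean algebra from the positions of the deleted cells.

The grids are essentially the existential pre-coding configurations of \cite{BLex}. We need their negative conditions to hold in $M$, and not merely in some model of its universal theory, so we include a proof. It follows the strategy of \cite{BLchar,BLex}, which rests on Shelah's dichotomy for finitely satisfiable types.

\begin{Proposition}\label{grid}
Suppose $L$ is finite and $Th(M)$ is not monadically NIP. There is an existential $L$-formula $\phi(\xbar,\ybar,z)$ such that, for every $n$, there are $\abar_i,\bbar_j,c_{i,j}$ in $M$ $(i,j<n)$ satisfying
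\begin{equation}\label{precode}
\phi(\abar_i,\bbar_j,c_{i,j})\wedge\bigwedge_{i'<i}\neg\phi(\abar_{i'},\bbar_j,c_{i,j})\wedge\bigwedge_{j'<j}\neg\phi(\abar_i,\bbar_{j'},c_{i,j}).
\end{equation}
\end{Proposition}

\begin{proof}
Assume there is no such formula. Then there is none in $\C$, even with parameters, since these can be appended to each $\abar_i$. Let $M_0\preceq\C$ be a countable model, to be specified later. Write $B\fs A$ if every formula in $\tp(B/M_0A)$ is satisfied in $M_0$. Write $B\fs^\exists A$ or $B\fs^0A$ if this holds for the existential or the quantifier-free formulas in that type, respectively.

\claim1 {\em If $\bbar\fs\abar$ and $c\in\C$, then $\bbar c\fs^\exists\abar$ or $\bbar\fs^\exists\abar c$.}

\smallskip
If not, there is an existential $\rho(\xbar,\ybar,z)\in\tp(\abar\bbar c/M_0)$ such that neither $\rho(\abar,\ybar,z)$ nor $\rho(\abar,\ybar,c)$ is satisfied in $M_0$. Given $n$, choose realizations $\abar_i$ of $\tp(\abar/M_0)$ with $\abar_i\fs\abar_{<i}$. Extend $\tp(\bbar/M_0\abar)$ to a global type finitely satisfiable in $M_0$. Let $\bbar_{n-1},\dots,\bbar_0$, in that order, realize it over $M_0$, all the $\abar_i$, and the previous choices. Then
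$$\abar_i\bbar_j\equiv_{M_0}\abar\bbar,\qquad \abar_i\bbar_j\fs\abar_{<i},\qquad \bbar_{<j}\fs\abar_{\le i}\bbar_j.$$
By our assumption, for some $n,i,j$ there is no $c_{i,j}$ satisfying (\ref{precode}) for $\rho$. By the third displayed condition, this remains true when $\bbar_{<j}$ is replaced by suitable $\hbar_0,\dots,\hbar_{j-1}$ from $M_0$. Put $\chi:=\rho(\xbar,\ybar,z)\wedge\bigwedge_{l<j}\neg\rho(\xbar,\hbar_l,z)$. Since $\chi(\abar,\bbar,c)$ holds, $\abar_i\bbar_j$ satisfies
$$\exists z\,\chi(\xbar,\ybar,z)\ \wedge\ \forall z\Bigl(\chi(\xbar,\ybar,z)\rightarrow\bigvee_{i'<i}\rho(\abar_{i'},\ybar,z)\Bigr).$$
Hence so does a tuple from $M_0$. Taking its witness $z$ in $M_0$, we see that some $\rho(\abar_{i'},\ybar,z)$ is satisfied in $M_0$. As $\abar_{i'}\equiv_{M_0}\abar$, this is a contradiction.

\claim2 {\em If $\bbar\fs\abar$, then any finite tuple can be divided into two parts $\cbar_0,\cbar_1$ with $\bbar\cbar_1\fs^0\abar\cbar_0$.}

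\smallskip
We use induction on the length of the tuple, which we write as $c\dbar$. Suppose $\bbar c\fs^\exists\abar$. The existential formulas in $\tp(\bbar c/M_0\abar)$ extend to a complete type finitely satisfiable in $M_0$; let $\bbar'c'$ realize it. By compactness there is $\dbar'$ such that $\abar\bbar'c'\dbar'$ and $\abar\bbar c\dbar$ have the same quantifier-free type over $M_0$. Apply the inductive hypothesis to $\bbar'c'\fs\abar$ and $\dbar'$, and note that $\fs^0$ depends only on this quantifier-free type. If instead $\bbar\fs^\exists\abar c$, argue in the same way with some $\bbar'\fs\abar c$. This proves Claim~2.

\medskip
Some expansion of a model of $Th(M)$ by finitely many unary predicates has a formula $\alpha(z,\ubar)$ with the independence property, and $z$ can be taken to be a single variable \cite[II~4.11]{Sh}. Let $\kappa=\beth_\omega^+$. After Skolemizing, take a model containing an indiscernible sequence of order type $\kappa+\kappa+\omega^*$, whose first two parts are $(\abar_i:i<\kappa)$ and $(\bbar_j:j<\kappa)$, and elements $c_{i,j}$ such that $\alpha(c_{i,j},\ubar)$ holds of $\abar_i$ and $\bbar_j$ and of no other member of the sequence. Let $N\preceq\C$ be its $L$-reduct, and let $M_0$ be the Skolem hull of the third part. By indiscernibility, $(\bbar_j:j<\kappa)\fs(\abar_i:i<\kappa)$.

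By Claim~2 and the compactness of $2^N$, we can write $N=X\cup Y$ with every $\abar_i$ in $X$, every $\bbar_j$ in $Y$, and $Y\fs^0X$. The quantifier-free type over $X$ of a $k$-tuple from $Y$ is determined by an ultrafilter on $M_0^k$. So there are at most $\beth_2$ such types, even with the unary predicates added. By Lemma~\ref{count}, tuples from $Y$ realize fewer than $\kappa$ types over $X$ of the quantifier rank of $\alpha$. Now $\alpha(z,\abar_i)$ separates $c_{i,j}$ from $c_{i',j'}$ when $i\ne i'$, so for some $i$ all the $c_{i,j}$ lie in $X$. But then the formulas $\alpha(c_{i,j},\ubar)$ give the tuples $\bbar_j$ distinct types over $X$, a contradiction.
\end{proof}

To obtain a boolean algebra we must control how a formula behaves on all tuples, including those that play no role in the grid. The following definition describes the control we will have.

\begin{Definition}
Work in any structure. A formula $\chi(\xbar;\ybar)$ has {\em large algebras\/} if for every $n$ there are pairwise disjoint, non-empty sets $X_0,\dots,X_{n-1}$ such that, for every $S\subseteq n$, the set $\bigcup_{i\in S}X_i$ is defined by an instance of $\chi$. If the $X_i$ can be taken finite, $\chi$ has {\em large algebras of finite sets}.

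Given $\theta(\xbar;\ybar)$ and parameters $\pbar_{c,S}$, for $c<n$ and $S\subseteq n$, write $f^{\ubar}_c(S)$ for the truth value of $\theta(\ubar,\pbar_{c,S})$. We call $c$ a {\em level}. The parameters form an {\em $(r,s)$-table of size $n$\/} for $\theta$ if:
\begin{itemize}
\item[(T1)] For each $i<n$ there is $\ubar$ such that, for all $c$ and $S$, $f^{\ubar}_c(S)$ is true exactly when $i\in S$;
\item[(T2)] For every $\ubar$ there are a set $Z(\ubar)\subseteq n$ of size at most $r$ and a division of the levels into at most $s$ intervals, called {\em pieces}, with the following property. As $c$ ranges over a piece with at least two levels, $f^{\ubar}_c(S)$ depends only on $S\cap Z(\ubar)$, and not on $c$.
\end{itemize}
\end{Definition}

Having large algebras is closely related to the maximality properties of Cooper and Shelah studied in \cite{Bai}.

\begin{Lemma}\label{table}
If $\theta(\xbar;\ybar)$ has arbitrarily large $(r,s)$-tables, then some formula with the same object variables $\xbar$ has large algebras.
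\end{Lemma}

\begin{proof}
Keeping $\xbar$ fixed, choose $\theta,r,s$ satisfying the hypothesis with $r$ least. Say that $\ubar$ {\em sees $i$ on\/} an interval $I$ of levels if $f^{\ubar}_c$ is the same function for all $c\in I$, and this function takes different values at $S$ and $S\cup\{i\}$ for some $S$. If $|I|>s$, then two levels of $I$ share a piece, so this function depends only on $S\cap Z(\ubar)$, and $i\in Z(\ubar)$.

We claim that for some $t>s$ the following occurs in no $(r,s)$-table for $\theta$:
\begin{quote}
There are intervals $I,I'$ of length $t$, an index $i$, and $t$ indices $j\ne i$, for each of which some $\ubar_j$ sees $i$ on $I$ and sees $j$ on $I'$.
\end{quote}
Suppose this occurs for arbitrarily large $t$. Put $Z_j=Z(\ubar_j)$. Choose $P_j\subseteq Z_j\setminus\{i\}$ witnessing that $\ubar_j$ sees $i$ on $I$, and $Q_j\subseteq Z_j\setminus\{j\}$ witnessing that it sees $j$ on $I'$. By the finite $\Delta$-system lemma and the pigeonhole principle, there is a set $W$ of the indices $j$, whose size tends to infinity with $t$, such that the $Z_j$ $(j\in W)$ form a $\Delta$-system with a root $Z$ disjoint from $W$, and $P_j\cap Z$ and $Q_j\cap Z$ do not depend on $j\in W$. Put $P=\bigcup_{j\in W}P_j$ and $Q=\bigcup_{j\in W}Q_j$. For $j\in W$ we then have
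$$P\cap Z_j=P_j,\qquad Q\cap Z_j=Q_j,\qquad W\cap Z_j=\{j\}.$$
Fix distinct $d_0,\dots,d_s\in I$. For $c\in I'$ and $S\subseteq W$, the condition
$$f^{\xbar}_c(Q\cup S)\ne f^{\xbar}_c(Q)\quad\wedge\quad\bigwedge_{l\le s}f^{\xbar}_{d_l}(P\cup\{i\})\ne f^{\xbar}_{d_l}(P)$$
is an instance of a formula $\theta'$ that does not depend on $t$. For $j\in W$, the tuple $\ubar_j$ satisfies it exactly when $j\in S$. A tuple failing the second conjunct satisfies none of these instances. If $\ubar$ satisfies the second conjunct, then $i\in Z(\ubar)$, since two of the $d_l$ share a piece. Hence $|Z(\ubar)\cap W|\le r-1$. Using the first $|W|$ levels of $I'$, we get an $(r-1,s)$-table of size $|W|$ for $\theta'$. This contradicts the choice of $r$ and proves the claim.

Fix such a $t$, put $C=2st$, and take a table of size $n\ge C$. From now on we use only the levels $c<C$. Join distinct $i,j<n$ if some tuple sees $i$ on one interval of length $t$ and $j$ on a possibly different one. By the claim, all degrees in this graph are less than $C^2t$. So it has an independent set $W$ with $|W|\ge n/(C^2t)$. For $S\subseteq W$, let $X_S$ be the set of $\ubar$ such that
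\begin{itemize}
\item $f^{\ubar}_c(W)\ne f^{\ubar}_c(\emptyset)$ for all $c<C$; and
\item $f^{\ubar}_c(S)\ne f^{\ubar}_c(\emptyset)$ for more than half of the $c<C$.
\end{itemize}
These sets are defined by instances of one formula, independent of $n$, and $X_S\subseteq X_W$. By (T1), each $X_{\{i\}}$ is non-empty.

Let $\ubar\in X_W$, and restrict its pieces to the levels below $C$. The pieces of length at least $t$ contain more than half of these levels. On each such piece $\ubar$ sees some $i\in W$. As $W$ is independent, this $i$ is unique and is the same for all such pieces. So on these pieces, for $S\subseteq W$, we have $f^{\ubar}_c(S)\ne f^{\ubar}_c(\emptyset)$ exactly when $i\in S$. That is, $\ubar\in X_S$ exactly when $i\in S$. Therefore the sets $X_{\{i\}}$ are pairwise disjoint and $X_S=\bigcup_{i\in S}X_{\{i\}}$.
\end{proof}

\begin{Lemma}\label{onevar}
If some formula has large algebras, then so does a formula with a single object variable.
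\end{Lemma}

\begin{proof}
Suppose $\chi(x\xbar';\ybar)$ has large algebras, with $\xbar'$ non-empty. It suffices to reduce the number of object variables. For witnesses $X_0,\dots,X_{n-1}$ and an element $u$, let $Z(u)$ be the set of $i$ such that some tuple in $X_i$ begins with $u$. If the sizes of the sets $Z(u)$ are unbounded as $n$ and $u$ vary, then the fibers over $u$ show that $\chi(\xbar';x\ybar)$ has large algebras.

Otherwise these sizes are bounded by some $r$. Choose $u_i$ with $i\in Z(u_i)$. There is $W\subseteq n$ of size at least $n/(2r+1)$ with $Z(u_i)\cap W=\{i\}$ for all $i\in W$. For $S\subseteq W$, let $\pbar_{c,S}$ be a parameter defining $\bigcup_{i\in S}X_i$, regardless of $c$. This is an $(r,1)$-table for $\exists\xbar'\chi$, so Lemma~\ref{table} applies with the object variable $x$.
\end{proof}

\begin{Proposition}\label{holes}
If $Th(M)$ is not monadically NIP, then in some countable substructure of $M$, some formula $\chi(x;\ybar)$ has large algebras of finite sets.
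\end{Proposition}

\begin{proof}
Passing to a reduct, we may assume $L$ is finite. Take $\phi(\xbar,\ybar,z)$ from Proposition~\ref{grid}, say with $m\ge1$ existential quantifiers. Form a system in which the cell $(i,j)$ carries $\abar_i$, $\bbar_j$, $c_{i,j}$ and witnesses for $\phi(\abar_i,\bbar_j,c_{i,j})$. Condition (\ref{precode}) passes to subsystems. So we may assume the system is $L$-canonical and its blocks have the dimensions required below. Put $k=2\lg(\xbar)$.

Divide the rows of block $n$, and likewise its columns, into consecutive {\em bands\/} of length $2m+2$. The bands are alternately {\em free\/} and {\em marked}, and the first and last are free. The marked column bands are $V_{c,S}$, for $c<n$ and $S\subseteq n$, ordered primarily by $c$. The marked row bands come in $n$ consecutive groups. The $i$th group consists of a {\em test band\/} $T_i$, followed by one band $U_{i,P}$ for each set $P$ of at most $3k$ marked column bands. The {\em holes\/} are the pairs
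$$(T_i,V_{c,S})\ \hbox{ with $i\in S$,}\qquad\qquad(U_{i,P},V)\ \hbox{ with $V\in P$.}$$
A cell is {\em retained\/} unless it lies in $U\times V$ for a hole $(U,V)$. Let $A$ be the set of entries of the retained cells of all blocks. From now on, formulas are evaluated in $A$, and all addresses are in retained cells. Define
\begin{align*}
\xi(\xbar\xbar',\ybar\ybar',z)&:=\phi(\xbar,\ybar,z)\wedge\neg\phi(\xbar',\ybar,z)\wedge\neg\phi(\xbar,\ybar',z),\\
\theta(\xbar\xbar';\ybar\ybar')&:=\neg\exists z\,\xi.
\end{align*}

Fix $n$; all bands mentioned below are in block $n$. If a marked column band $V$ has middle columns $j-1,j$, put $\pbar_V=\bbar_j\bbar_{j-1}$, with addresses in the first row. If $T_i$ has middle rows $l-1,l$, put $\ubar_i=\abar_l\abar_{l-1}$, with addresses in the first column. We show that the parameters $\pbar_{V_{c,S}}$ form an $(r,s)$-table for $\theta$, where $r$ and $s$ depend only on $k$.

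\claim1 {\em Let $V$ be a marked column band with middle columns $j-1,j$. If $\vbar$ and $z$ have addresses outside the columns of $V$, then $\phi(\vbar,\bbar_j,z)\leftrightarrow\phi(\vbar,\bbar_{j-1},z)$. The analogous statement holds for rows.}

\smallskip
Witnesses for $\phi(\vbar,\bbar_j,z)$ use at most $m$ columns of $V$. Each middle column has at least $m$ columns of $V$ on either side. So these columns, together with $j$, can be mapped into $V$ by an increasing map sending $j$ to $j-1$. Leave everything else fixed. This preserves patterns and sends retained cells to retained cells, so it produces witnesses for $\phi(\vbar,\bbar_{j-1},z)$. The converse and the statement for rows are proved in the same way.

\medskip
We can now check (T1). Let $V=V_{c,S}$, and let $j,l$ be as above. If $i\notin S$, then the cell $(l,j)$ is retained and $\xi(\ubar_i,\pbar_V,c_{l,j})$ holds: its positive conjunct has witnesses in that cell, and its universal conjuncts pass from $M$ to $A$. If $i\in S$, then every $z\in A$ has an address outside the rows of $T_i$ or outside the columns of $V$, so $\xi(\ubar_i,\pbar_V,z)$ fails by Claim~1.

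For (T2), fix any $\ubar\in A^k$ and addresses for it. Let $\U$ consist of the first row band, the row bands containing an address of $\ubar$, and the marked row bands adjacent to these. Let $\V$ consist of the column bands containing an address of $\ubar$ and the marked column bands adjacent to these. Thus $|\U|\le3k+2$ and $|\V|\le3k$. A {\em gap\/} of a set of bands is a maximal non-empty run of consecutive bands outside it. By construction, every gap of $\U$ or of $\V$ begins and ends with a free band.

We assign a {\em kind\/} to each row band $U$. If $U\in\U$, its kind is $U$ itself. Otherwise its kind records its gap, whether it is first in the gap, whether it is last, and the set of $V\in\V$ for which $(U,V)$ is a hole. The number of kinds is bounded by some $\nu$ depending only on $k$. For a marked column band $V\notin\V$, let $\Lambda(V)$ be the set of kinds of those $U$ for which $(U,V)$ is not a hole.

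\claim2 {\em If $V,V^*$ are marked bands in the same gap of $\V$ and $\Lambda(V)=\Lambda(V^*)$, then $\theta(\ubar,\pbar_V)\leftrightarrow\theta(\ubar,\pbar_{V^*})$.}

\smallskip
Suppose $\xi(\ubar,\pbar_V,z)$ holds. By Claim~1, $z$ has an address in some $U\times V$, and $(U,V)$ is not a hole. Choose $U^*$ of the same kind as $U$ such that $(U^*,V^*)$ is not a hole. Let $z^*$ have the corresponding address in $U^*\times V^*$.

Let $h$ be the partial map on rows and columns that fixes those of $\U$, of $\V$, and of the other blocks, and that translates $U$ to $U^*$ and $V$ to $V^*$. It is increasing, and it sends the addresses of $\ubar\pbar_Vz$ to those of $\ubar\pbar_{V^*}z^*$. It preserves holes and non-holes between $\U\cup\{U\}$ and $\V\cup\{V\}$. Indeed, for $U$ and a member of $\V$ this is recorded by the kind, and for $V$ and a member of $\U$ it is recorded by $\Lambda(V)$.

The gaps of $\U\cup\{U\}$ correspond to those of $\U\cup\{U^*\}$, because $U$ and $U^*$ have the same kind. Each of these gaps contains an end of a gap of $\U$, and hence a free band. The same holds for columns, as neither $V$ nor $V^*$ is an end of its gap. Given any $m$ retained cells, extend $h$ to their rows and columns by sending those that lie in a gap, in increasing order, into a free band of the corresponding gap. The images are retained cells, and the pattern is preserved. So every existential formula with $m$ quantifiers that holds of $\ubar\pbar_Vz$ also holds of $\ubar\pbar_{V^*}z^*$. The converse follows by using $h^{-1}$. Hence $\xi(\ubar,\pbar_{V^*},z^*)$ holds. As $V$ and $V^*$ play symmetric roles, Claim~2 follows.

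\medskip
Let $Z(\ubar)$ be the set of $i$ such that $\U$ meets the interval of bands spanned by the $i$th group. Then $|Z(\ubar)|\le3k+2$. Call a kind {\em ordinary\/} if some band other than a test band has that kind, and fix one such band for each ordinary kind. If $i\notin Z(\ubar)$, then $T_i$ has the same kind as $U_{i,P}$, where $P=\{V\in\V:(T_i,V)\hbox{ is a hole}\}$. So any band whose kind is not ordinary is a test band $T_i$ with $i\in Z(\ubar)$.

Call a column band {\em exceptional\/} if it belongs to $\V$ or forms a hole with one of the fixed bands. Each fixed band is in at most $3k$ holes, so at most $3k(\nu+1)$ bands are exceptional. If $V_{c,S}$ is not exceptional, then $\Lambda(V_{c,S})$ contains every ordinary kind, and its other members are determined by $S\cap Z(\ubar)$.

Call a level $c$ {\em bad\/} if some $V_{c,S}$, or the free band following it, is exceptional. Take as pieces the bad levels, individually, and the maximal intervals of other levels. There are at most $6k(\nu+1)+1$ pieces. On a piece without bad levels, all the $V_{c,S}$ lie in one gap of $\V$. By Claim~2, the truth of $\theta(\ubar,\pbar_{V_{c,S}})$ on that piece depends only on $S\cap Z(\ubar)$. This proves (T2).

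By Lemmas~\ref{table} and~\ref{onevar}, some $\chi(x;\ybar)$ has large algebras in $A$. Disjoint infinite sets have infinite symmetric difference. So by Lemma~\ref{modfinite}, the number of infinite sets among witnesses $X_0,\dots,X_{n-1}$ is bounded independently of $n$. Discarding them finishes the proof.
\end{proof}

\begin{Theorem}\label{nip}
The following are equivalent for any relational structure $M$:
\begin{enumerate}
\item $Th(M)$ is monadically NIP;
\item $(M,A)$ is NIP for every countable $A\subseteq M$;
\item Every countable substructure of $M$ is NIP;
\item No formula $\chi(x;\ybar)$ has large algebras of finite sets in a countable substructure of $M$.
\end{enumerate}
The first two conditions are equivalent for structures in any language.
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ holds because a formula with large algebras has the independence property. Proposition~\ref{holes} gives $(4)\Rightarrow(1)$. For other languages, pass to graphs as before.
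\end{proof}

For stability we use Theorem~3.21 and Proposition~2.5 of \cite{BLex}.

\begin{Fact}\label{atomic}
If a complete theory is monadically NIP but not monadically stable, then some partitioned atomic formula has the order property.
\end{Fact}

\begin{Theorem}\label{stable}
The following are equivalent for any relational structure $M$:
\begin{enumerate}
\item $Th(M)$ is monadically stable;
\item $(M,A)$ is stable for every countable $A\subseteq M$;
\item Every countable substructure of $M$ is stable;
\item In no countable substructure of $M$ do the instances of a formula $\psi(x;\ybar)$ define arbitrarily long strictly increasing chains of finite sets.
\end{enumerate}
The first two conditions are equivalent for structures in any language.
\end{Theorem}

\begin{proof}
Only $(4)\Rightarrow(1)$ needs an argument. Suppose (1) fails. If $Th(M)$ is not monadically NIP, Proposition~\ref{holes} provides the chains. Otherwise, take the atomic formula of Fact~\ref{atomic}, and pass to the reduct to its relation symbol. For each $n$, choose $\abar^n_i,\bbar^n_i$ $(i\le n)$ in $M$ witnessing its order property, and place $\abar^n_i\bbar^n_i$ in each cell $(i,j)$ of an $(n+1)\times(n+1)$ block. Let $A$ be the set of entries of a canonical subsystem.

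The substructure $A$ is unstable, and it is NIP because $(M,A)$ is. By \cite[II~2.13 and II~4.7]{Sh}, an unstable NIP theory has a formula $\psi(x;\ybar)$, with $x$ a single variable, that has the strict order property. So the instances of such a $\psi$ define arbitrarily long chains in $A$. By Lemma~\ref{modfinite}, there are arbitrarily long subchains whose members differ by finite sets. Removing the least member of such a chain from all of its members gives a chain of finite sets defined by instances of $\psi(x,\ybar)\wedge\neg\psi(x,\ybar')$.
\end{proof}

It follows that the usual intermediate dividing lines give nothing new, even for a single structure and a single predicate. For instance, $Th(M)$ is monadically stable as soon as no $(M,A)$ has the strict order property. Likewise, it is monadically NIP as soon as no $(M,A)$ has TP$_2$. Indeed, if the sets in a large algebra are indexed by the functions $g:n\to n$, then the unions $\bigcup\{X_g:g(i)=j\}$ form an $n\times n$ TP$_2$ array.

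The following examples show that three features of our statements cannot be removed.

\begin{Example}
Let $M$ be an infinite vector space over the two-element field, with the single relation $x+y=z$. It is strongly minimal and non-trivial, so it is not mutually algebraic by Theorem~3.3 of \cite{L}. In any substructure, an atomic formula in one variable with parameters defines the empty set, a singleton, or everything. Hence $\xbar$ cannot be restricted to a single variable in Theorem~\ref{main}(5). If we instead take $+$ as a function symbol, then every substructure is a vector space, and so has nfcp. Thus Theorem~\ref{main}(4) requires a relational language.
\end{Example}

\begin{Example}
The finite sets $X_i$ in Proposition~\ref{holes} cannot always be taken to be singletons. Replace each vertex of the random graph by a pair of points, and let $R(u,u',v,v')$ hold when $\{u,u'\}$ and $\{v,v'\}$ are the pairs of adjacent vertices. This structure has the independence property. In any substructure $A$, exchanging the two points of a pair contained in $A$ is an automorphism, and so is exchanging two points whose partners are not in $A$. Given $l$, every sufficiently large finite set therefore has a subset that is moved by $l+1$ disjoint transpositions, each of which is an automorphism. No formula with $l$ parameters defines that subset.
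\end{Example}

\end{document}
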